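\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global solutions up to the critical rate, and blow-up beyond it, for continuous fragmentation-coagulation equations with vanishing diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider particle systems in $\R^d$ in which, for large sizes $\xi$, the diffusion rate behaves like $\xi^{-a}$, the fragmentation rate behaves like $\xi^b$, and the coagulation kernel is at most of order $\xi^\lambda$, $\lambda<b$. For $d\ge2$ we prove that non-negative classical solutions are global for all such coefficients and all data if and only if $\lambda\le 1-a$. The critical case is included, $b$ may be arbitrarily large, and the diffusion rate need not be monotone. For $\lambda>1-a$ we construct space-independent coefficients and smooth radial data for which the solution blows up in finite time. For $d=1$ and monotone diffusion the threshold is $\lambda=1+(b-a)/2$; there the case of equality is left open.
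\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{subequations}\label{eq}
\begin{equation}
u_t=\alpha(\xi)\Delta u+\cB u+\cC(u,u),\qquad u(0)=u_0,
\end{equation}
for $u=u(t,x,\xi)$, $x\in\R^d$, $\xi\in\R_+=(0,\infty)$, where
\begin{align}
\cB u(\xi)&=\int_\xi^\infty\gamma(\xi,\eta)\beta(x,\eta)u(\eta)\,d\eta-\beta(x,\xi)u(\xi),\\
\cC(u,u)(\xi)&=\frac12\int_0^\xi\varkappa(x,\eta,\xi-\eta)u(\eta)u(\xi-\eta)\,d\eta
-u(\xi)\int_0^\infty\varkappa(x,\xi,\eta)u(\eta)\,d\eta .
\end{align}
\end{subequations}
The unknown is the density of particles of size $\xi$ at the point $x$. Particles diffuse at rate $\alpha$, break at rate $\beta$ into fragments distributed according to $\gamma$, and merge at rate $\varkappa$. We work with power rates: $\alpha$ is comparable to $(1+\xi)^{-a}$, $\beta$ is comparable to $(1+\xi)^b$, and $\varkappa$ grows at most with exponent $\lambda<b$.

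In space homogeneous models, fragmentation that dominates coagulation is a standard route to global classical solutions \cite{Ban,BLL}. With diffusion and bounded rates, global solutions were obtained in \cite{Am,AW} for $d=1$, for size-independent diffusion, and for small data without fragmentation. Shindin \cite{Sh} developed a local theory for vanishing diffusion and unbounded rates. His main result \cite[Theorem 2.3]{Sh} gives global solutions for large data when $\alpha$ is non-increasing and the exponents satisfy conditions that imply
\begin{equation}\label{old}
\tfrac d2a<b<1,\qquad \lambda+\tfrac d2a<1.
\end{equation}

A second line of work starts with Hammond and Rezakhanlou \cite{HR}. They bound all moments of the discrete coagulation equation when $\alpha$ is non-increasing and the kernel grows more slowly than $(\xi+\eta)(\alpha(\xi)+\alpha(\eta))$. For power rates this is the strict inequality $\lambda+a<1$. Rezakhanlou treated continuous sizes and fragmentation, under restrictions on the fragmentation kernel \cite{R1}, and non-monotone diffusion, with bounds that depend on its total increase \cite{R2}. For discrete models with diffusion bounded below, see the duality results of \cite{CDF}, Breden's theorem on strong fragmentation \cite{Br}, and Bouton's recent treatment of the critical rate $\lambda=1$ in dimensions $d\le2$ \cite{Bo}.

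One might hope that $\lambda<b$ alone gives global solvability of \eqref{eq}. We show that it does not, and that the exact threshold is
\begin{equation}\label{crit}
\lambda_c=1+b-\tfrac{d\wedge2}{2}(a+b)=
\begin{cases}1-a,& d\ge2,\\ 1+\frac{b-a}2,& d=1.\end{cases}
\end{equation}
Solutions are global for $\lambda<\lambda_c$, and also for $\lambda=\lambda_c$ if $d\ge2$. Monotonicity of $\alpha$ is used only when $d=1$. For every $\lambda>\lambda_c$ blow-up can occur, even with coefficients that do not depend on $x$.

The exponent comes from scaling. A particle of size $s$ lives for a time $s^{-b}$ and travels a distance $r=s^{-(a+b)/2}$. Coagulation competes with fragmentation when the mass density reaches $s^{1+b-\lambda}$, while the basic a priori bounds allow densities up to $r^{-(d\wedge2)}$ on balls of radius $r$.

The global result starts from the bound on the potential of the mass density, an idea due to \cite{HR}. For $d\ge 2$ this bound is exactly critical at $\lambda=\lambda_c$. We improve it by a small power, using a barrier for the motion of a tagged particle in position and size. That such a gain makes quadratic terms subcritical goes back to Kanel \cite{Ka}; see also \cite{FMT,Bo}. In those works the diffusion is bounded below.

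The counterexample embeds in \eqref{eq} a reaction network that repeatedly traps mass in a small ball and then releases it abruptly. Concentration of mass by a varying diffusivity underlies the examples of Pierre and Schmitt \cite{PS}. The idea of assembling a self-replicating mechanism from quadratic gates is Tao's \cite{Tao}.

Section~\ref{s2} contains the assumptions and the results. The improved bound on the mass density is proved in Section~\ref{s3}, and global existence in Section~\ref{s4}. The blow-up construction occupies Section~\ref{s5}. Section~\ref{s6} lists what remains open.

\section{Assumptions and main results}\label{s2}

\subsection{Notation}
We put $w=w(\xi)=1+\xi$ and
\[
X^p_\ell=L^p\bigl(\R^d;L^1(\R_+,w^\ell d\xi)\bigr),\qquad Y^p_\ell=X^1_\ell\cap X^p_\ell,\qquad
\langle u,\phi\rangle=\iint u\phi\,d\xi\,dx .
\]
The mass density and the moments are $M=\int\xi u\,d\xi$ and $M_k=\int w^ku\,d\xi$. By H\"older's inequality, $M_{(1-s)k+sk'}\le M_k^{1-s}M_{k'}^s$ for $0\le s\le1$. We write $G_t$ for the heat kernel, $B_r(x)$ for a ball, and $B_r=B_r(0)$. Positive constants $c,C$ may change at each occurrence, and $f\approx g$ means $cg\le f\le Cg$.

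\subsection{Assumptions}

\subsubsection{The diffusion operator}
The function $\alpha$ is measurable and
\begin{equation}\label{Ha}
\alpha\approx w^{-a},\qquad a>0 .
\end{equation}
We set $\bar\alpha=\sup\alpha$.

\subsubsection{The fragmentation operator}
The map $\beta:\R_+\to L^\infty(\R^d)$ is strongly measurable and
\begin{equation}\label{Hb}
\beta\approx w^b,\qquad b>0 .
\end{equation}
The kernel $\gamma\ge0$ is measurable and vanishes for $\xi>\eta$. With
$\sigma_\ell=\limsup_{\eta\to\infty}\eta^{-\ell}\int_0^\eta\xi^\ell\gamma(\xi,\eta)\,d\xi$, we assume that for some $0\le\ell_0<1$
\begin{equation}\label{Hg}
\int_0^\eta\xi\gamma(\xi,\eta)\,d\xi=\eta,\quad \int_0^\eta\gamma(\xi,\eta)\,d\xi\le Cw(\eta)^{\ell_0},\quad
\sigma_{\ell_0}<\infty,\quad \lim_{\ell\to\infty}\sigma_\ell=0 .
\end{equation}
These are conditions (2.3), (2.4) of \cite{Sh}, with local boundedness of the number of fragments made explicit.

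The measure $\pi_\xi(d\xi')=\xi^{-1}\xi'\gamma(\xi',\xi)\,d\xi'$ is a probability on $(0,\xi)$, so H\"older's inequality gives $\sigma_\ell<1$ for every $\ell>1$. Treating large and bounded $\xi$ separately, we obtain for $\ell>1$ and $0<\eps\le1-\ell_0$
\begin{subequations}
\begin{gather}
\int_0^\xi\gamma(\xi',\xi)w(\xi')^\ell d\xi'\le(1-c+Cw^{-b})w^\ell,\label{F1}\\
\int w^\eps d\pi_\xi\le(1-c+Cw^{-b})w^\eps,\qquad \int w^{-\eps}d\pi_\xi\le Cw^{-\eps}.\label{F2}
\end{gather}
\end{subequations}
The last bound uses $w(\xi')/w(\xi)\ge\xi'/\xi$ and $\sigma_{\ell_0}<\infty$.

\subsubsection{The coagulation operator}
The map $\varkappa:\R_+^2\to L^\infty(\R^d)$ is strongly measurable and symmetric, and
\begin{equation}\label{Hk}
0\le\varkappa(x,\xi,\eta)\le C\bigl(w(\xi)^\lambda+w(\eta)^\lambda\bigr),\qquad 0\le\lambda<b .
\end{equation}
In the notation of \cite{Sh}, $\theta_\alpha=da/2$, $\theta_\beta=b$, $\rho=\lambda/b$ (or any small $\rho>0$ if $\lambda=0$), and condition (2.5) there holds with $\delta=b/(a+b)$.

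\subsection{Main results}
The only result we take from \cite{Sh} is the local theory: Theorem 2.2 there, together with the continuation alternative at the end of Section 4.

\begin{theorem}[\cite{Sh}]\label{loc}
Assume \eqref{Ha}--\eqref{Hg} and \eqref{Hk}, and let
\begin{equation}\label{p}
2\le p<\infty,\qquad p>\frac{d(a+b)}{2(b-\lambda)} .
\end{equation}
There is $\ell_*\ge1$ such that, for $\ell>\ell_*$ and $0\le u_0\in Y^p_\ell$, problem \eqref{eq} has a unique maximal classical solution
\[
u\in C([0,T),Y^p_\ell)\cap C^1((0,T),Y^p_\ell)\cap C\bigl((0,T),Y^p_{\ell+b}\cap X^{2p}_\ell\bigr).
\]
It is non-negative and conserves mass. If $T<\infty$, then $\|u(t)\|_{Y^p_\ell}\to\infty$ as $t\to T$.
\end{theorem}

Note that \eqref{p} implies $p>d/2$. Our first result is global existence.

\begin{theorem}\label{glob}
In the setting of Theorem~\ref{loc}, $T=\infty$ in each of the following cases:
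\begin{itemize}
\item[(i)] $d\ge2$ and $\lambda\le1-a$;
\item[(ii)] $d=1$, $\alpha$ is non-increasing and $\lambda<1+\frac{b-a}2$.
\end{itemize}
\end{theorem}

The range \eqref{old} is strictly contained in this one in every dimension. Our second result shows that the exponent cannot be raised.

\begin{theorem}\label{blow}
Let $d\ge1$, $a>0$, $0\le\lambda<b$ and $\lambda>\lambda_c$, and let $T_0>0$. There are coefficients satisfying \eqref{Ha}--\eqref{Hg} and \eqref{Hk}, all independent of $x$ and with $\alpha$ non-increasing, and a datum $0\le u_0\in C_c^\infty(\R^d\times\R_+)$, radial in $x$, such that $T\le T_0$ for all $p,\ell$ allowed in Theorem~\ref{loc}. The mass of $u_0$ can be taken arbitrarily small.
\end{theorem}

For example, if $d\ge2$ and $a>1$, blow-up occurs with a bounded coagulation kernel, however large $b$ is.

\begin{corollary}
Let $d\ge2$, $a>0$ and $0\le\lambda<b$. The solutions of Theorem~\ref{loc} are global for all admissible coefficients and data if and only if $\lambda+a\le1$.
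\end{corollary}

\section{The mass density}\label{s3}

In Sections~\ref{s3} and \ref{s4}, $u$ is the solution of Theorem~\ref{loc} and we suppose that $T<\infty$. Constants may depend on $u$ and $T$, but they stay bounded as $t\to T$.

\subsection{Auxiliary estimates}
The weak forms of the reaction terms are
\begin{align*}
\langle\cB u,\phi\rangle&=\Bigl\langle u,\ \beta\Bigl(\int_0^\xi\gamma(\xi',\xi)\phi(\xi')\,d\xi'-\phi\Bigr)\Bigr\rangle,\\
\langle\cC(u,u),\phi\rangle&=\frac12\iiint\varkappa\,u(\xi)u(\eta)\bigl[\phi(\xi+\eta)-\phi(\xi)-\phi(\eta)\bigr]\,d\eta\,d\xi\,dx .
\end{align*}
For $t>0$ and $|\phi|\le Cw^\ell$ they converge absolutely, because $M_{\ell+b}\in L^1\cap L^2$.

\begin{lemma}\label{dual}
Let $0<t_1<t_2<T$. Let $\phi,g$ be measurable, with $|\phi|\le Cw^\ell$ and $|g|\le Cw^{\ell+b}(1+M_{\ell+b})$ on $[t_1,t_2]$. Suppose that for a.e.\ $\xi$ the function $\phi$ is continuous in $(t,x)$ and $\phi_t+\alpha\Delta\phi\le g$ in distributions. Then
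\[
\langle u,\phi\rangle\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\bigl[\langle u,g\rangle+\langle\cB u+\cC(u,u),\phi\rangle\bigr]dt .
\]
\end{lemma}
\begin{proof}
By the equation, $\alpha\Delta u\in C((0,T),X^1_\ell)$. Mollify $\phi$ and $g$ in $x$. For the mollified functions, the claim follows from $u\ge0$, the product rule in $t$ and integration by parts in $x$. To remove the mollifier, use dominated convergence in the terms containing $\phi$. In the term containing $g$, move the mollifier onto $u\in C([t_1,t_2],X^1_{\ell+b}\cap X^2_{\ell+b})$.
\end{proof}

Multiplying \eqref{eq} by $\xi$ and integrating gives $M_t=\Delta P$, where $0\le P=\int\xi\alpha u\,d\xi\le\bar\alpha M$. For $\mu\ge1$ put $V_\mu=(\mu-\Delta)^{-1}M\ge0$. Since $p>d/2$, this function is bounded and continuous in $x$, and $V_\mu\in C^1((0,T),W^{2,p})$. Moreover
\begin{equation}\label{V}
\partial_tV_\mu=\mu(\mu-\Delta)^{-1}P-P\le\bar\alpha\mu V_\mu,\qquad \Delta V_\mu=\mu V_\mu-M .
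\end{equation}
In particular, $V:=V_1$ is bounded on $[0,T)\times\R^d$.

\subsection{A Morrey estimate}
Boundedness of $V$ gives $\int_{B_r(x)}M\le Cr^{d-2}$. The next theorem gains a power of $r$.

\begin{theorem}\label{morrey}
Let $d\ge2$ and $\lambda\le1-a$. There is $\delta\in(0,1)$ such that, for every $t_1\in(0,T)$,
\[
\int_{B_r(x_0)}M_1(t_*,x)\,dx\le Cr^{d-2+\delta},\qquad t_1\le t_*<T,\quad x_0\in\R^d,\quad 0<r\le1 .
\]
\end{theorem}

\begin{proof}
Fix $t_*,x_0,r$. Unless marked by a subscript $r$, constants do not depend on them. We add a dummy variable $y\in\R$, so that $d=2$ needs no separate treatment. Put $\Delta'=\Delta+\partial_y^2$ and $\cL=\partial_t+\alpha\Delta'+\cJ$, where
\[
\cJ\psi(\xi)=\beta\int[\psi(\xi')-\psi(\xi)]\,\pi_\xi(d\xi')+\int_0^\infty\varkappa(x,\xi,\eta)u(\eta)[\psi(\xi+\eta)-\psi(\xi)]\,d\eta .
\]
The jump rates in $\cJ$ are non-negative. Hence, for concave $F$,
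\begin{equation}\label{conc}
\cL F(\psi_1,\dots,\psi_n)\le\sum_i\partial_iF\;\cL\psi_i .
\end{equation}
All outer functions used below are $C^1$ with locally Lipschitz, piecewise smooth derivatives. The chain rule therefore holds a.e.\ and in distributions. For $t_1/2\le t\le t_*$ put
\[
\tau=t_*-t+r^{2b/(a+b)},\qquad \varrho=|x-x_0|^2+y^2+r^2,\qquad \nu=\tfrac{d-1}2 .
\]
Direct differentiation gives $\Delta'\varrho^{-\nu}\le0$ and $\Delta'\varrho^{-\nu/2}\le-\nu^2\varrho^{-\nu/2-1}$.

(a) \emph{A supersolution that penalizes large sizes.} Let
$0<\eps\le\min\{\frac a2,\frac b2,\frac{1-\ell_0}2,\ell-1\}$.
With $s=\eta/w(\xi)$ we have $\varkappa\le Cw^{1-a}(1+s)^{1-a}$ and
\[
(1+s)^{1-a}\bigl((1+s)^\eps-1\bigr)\le\eps(1+s)^{1-a/2}\log(1+s)\le C\eps s .
\]
Together with \eqref{F2} this gives
\[
\cJ w^\eps\le w^\eps\bigl(C'\eps\alpha M+C-cw^b\bigr),
\]
where $C'$ does not depend on $\eps$. Fix $\eps$ so small that $C'\eps(1+\sup V)\le1$, and let $\Theta=e^{-C_1t}w^\eps(1+V)$. By \eqref{V}, the term $-\alpha M$ in $\alpha\Delta V$ absorbs the coagulation term. For large $C_1$ we obtain
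\begin{equation}\label{Th}
\cL\Theta\le-cw^b\Theta,\qquad \Theta\approx w^\eps .
\end{equation}

(b) \emph{A supersolution that dominates the diffusivity.} By \eqref{F2}, and because $w^{-\eps}$ is decreasing, $\cL w^{-\eps}\le Cw^{b-\eps}$. By \eqref{Th} and Young's inequality,
\[
\cL(\tau^{2\eps/b}\Theta)\le-c\,\tau^{2\eps/b}(\tau^{-1}+w^b)w^\eps\le-cw^{b-\eps}.
\]
Hence $\Lambda=w^{-\eps}+C_2\tau^{2\eps/b}\Theta$ satisfies $\cL\Lambda\le0$ for large $C_2$. We note that
\begin{equation}\label{La}
\Lambda\approx w^{-\eps}\bigl(1+(\tau w^b)^{2\eps/b}\bigr),\qquad \Lambda\ge c\tau^{\eps/b}.
\end{equation}

(c) \emph{A barrier for particles that are too slow to reach $x_0$ in time.} Put
\[
\vartheta=C_3\tau\Lambda^{a/\eps},\qquad z=\varrho/\vartheta,\qquad \omega=\frac{\eps}{2a},\qquad z_0^\nu=\frac{\omega}{\omega+\nu}.
\]
Define $\psi_0=\varrho^{-\nu}f(z)$, where $f(z)=1-z^\nu$ for $z\le z_0$ and $f(z)=(1-z_0^\nu)(z/z_0)^{-\omega}$ for $z\ge z_0$. The function $f$ is $C^1$ and $f\approx(1+z)^{-\omega}$. As a function of $\Lambda$, $\psi_0$ is positive, increasing and concave.

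Where $z\le z_0$, we have $\psi_0=\varrho^{-\nu}-\vartheta^{-\nu}$, so
\[
\cL\psi_0\le-\nu\vartheta^{-\nu}/\tau\le-\nu z^\nu\psi_0/\tau .
\]
Where $z>z_0$, the function $\psi_0$ is a constant multiple of $\tau^\omega\varrho^{-\nu-\omega}\Lambda^{1/2}$. The term $-\frac14|\nabla\Lambda|^2\Lambda^{-2}$ in $\Delta'\psi_0/\psi_0$ absorbs the mixed term containing $\nabla\Lambda\cdot\nabla\varrho$, at the cost of $C/\varrho$. Thus
\[
\cL\psi_0\le(-\omega/\tau+C\alpha/\varrho)\psi_0 ,
\]
with $C$ independent of $C_3$. In this region $\alpha\le C\Lambda^{a/\eps}\le C\varrho/(z_0C_3\tau)$. Fixing $C_3$ large, we obtain everywhere
\begin{equation}\label{psi0}
\cL\psi_0\le-c\,\tau^{-1}(z^\nu\wedge1)\,\psi_0 .
\end{equation}

(d) \emph{Combination.} Let $K=(3\nu+1)\frac{a+b}{2b}$ and, for small $\delta>0$,
\[
\psi=\tau^{-K\delta}\,\psi_0^{1-2\delta}\,\Theta^\delta\,(\varrho^{-\nu/2})^\delta .
\]
By \eqref{conc}, \eqref{Th} and \eqref{psi0}, there is $c_1>0$, independent of $\delta\le\frac14$, such that
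\[
\tau\,\frac{\cL\psi}{\psi}\le K\delta-2c_1\delta\,\tau\Bigl(w^b+\frac\alpha\varrho\Bigr)-c_1(z^\nu\wedge1).
\]
If $c_1\tau(w^b+\alpha/\varrho)\ge K$, half of the second term absorbs the first. Otherwise \eqref{La} gives $\vartheta\le C\tau\alpha\le C\varrho$. Then $z$ is bounded below independently of $\delta$, and the third term absorbs the first when $\delta$ is small. For such $\delta$,
\begin{equation}\label{psi}
\cL\psi\le-c_1\delta w^b\psi .
\end{equation}

We need three further properties of $\psi$. First, $f\approx(1+z)^{-\omega}$ and $\Lambda\le Cw^\eps$ give, after decreasing $\delta$ if necessary,
\begin{equation}\label{up}
\psi\le C\tau^{-K\delta}w^\eps\varrho^{-\nu}(1\wedge\varrho^{-\omega/2}).
\end{equation}
Second, at $t=t_*$ we have $\vartheta\ge c\tau^{1+a/b}=cr^2$ by \eqref{La}. Hence
\begin{equation}\label{low}
\psi(t_*)\ge c\,r^{-(3\nu+1)\delta}r^{-2\nu+3\nu\delta}=c\,r^{1-d-\delta}\qquad\text{for }|x-x_0|\le r,\ |y|\le r .
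\end{equation}
Third, for $\xi'<\xi$ we have $\Theta(\xi')\le\Theta(\xi)$ and $\Lambda(\xi')\le w^\eps\Lambda(\xi)$. Concavity of $\psi_0$ in $\Lambda$ then gives $\psi(\xi')\le w^\eps\psi(\xi)$.

(e) \emph{Testing the equation.} Since $2\nu\ge1$, \eqref{up} shows that $\bar\psi=\int_\R\psi\,dy\le C_rw^\eps$. Integrating \eqref{psi} against cut-offs in $y$ tending to $1$, we see that $\bar\psi$ also satisfies \eqref{psi}. Take $\phi=w\bar\psi$. The weak forms, the inequality $w(\xi+\eta)\le w(\xi)+w(\eta)$, the third property above and \eqref{Hg} give
\[
\langle\cB u+\cC(u,u),\phi\rangle
\le\Bigl\langle u,\ w\cJ\bar\psi+\beta\int_0^\xi\gamma(\xi',\xi)\bar\psi(\xi')\,d\xi'\Bigr\rangle
\le\langle u,\ w\cJ\bar\psi+Cw^{b+\ell_0+\eps}\bar\psi\rangle .
\]
Apply Lemma~\ref{dual} with $g=-w\cJ\bar\psi-c_1\delta w^b\phi$. Because $\ell_0+\eps<1$, the function $Cw^{b+\ell_0+\eps-1}-c_1\delta w^b$ is bounded above. Gronwall's inequality therefore yields
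\[
\langle u,\phi\rangle(t_*)\le C\langle u,\phi\rangle(t_1/2).
\]
By \eqref{low}, the left side is at least $cr^{2-d-\delta}\int_{B_r(x_0)}M_1(t_*)\,dx$. At $t=t_1/2$ we have $\tau\ge t_1/2$, so \eqref{up} gives $\phi\le Cw^\ell h(x-x_0)$, where $h(x)=1$ for $|x|\ge1$ and $h(x)=|x|^{2-d}\log(2/|x|)$ for $|x|<1$. Since $p>d/2$, we have $h\in L^{p'}+L^\infty$. The right side is thus at most $C\|u(t_1/2)\|_{Y^p_\ell}$.
\end{proof}

We shall use Morrey bounds through the heat kernel. If $F\ge0$ and $\int_{B_r(x)}F\le Cr^{d-2+\sigma}$ for all $x$ and $r\le1$, with $0<\sigma<2$, then covering $\R^d$ by balls of radius $\sqrt s\wedge1$ gives
\begin{equation}\label{heat}
\|e^{s\Delta}F\|_{L^\infty}\le C(1+s^{\sigma/2-1}),\qquad s>0 .
\end{equation}

\section{Global solutions}\label{s4}

\begin{lemma}\label{mom}
Under the hypotheses of Theorem~\ref{glob}, $\sup_{t_1\le t<T}\|M_k(t)\|_{L^1}<\infty$ for all $k\ge0$ and $t_1\in(0,T)$.
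\end{lemma}

\begin{proof}
(a) Let $K,\eps>0$ and $t_1<T'<T$, and put $k_0=(\lambda-1+a/2)\vee0$. We construct $E(t,x,\xi)$ on $[t_1,T']$ such that $w^{-k_0}E$ is non-increasing in $\xi$ and
\begin{equation}\label{E}
0\le E\le\eps,\qquad E_t+\alpha\Delta E\le C+\eps w^b-Kw^{\lambda-1}M,
\end{equation}
with $C$ independent of $T'$.

For $d\ge2$ take $E=K'V_\mu$. By \eqref{V}, $E_t+\alpha\Delta E\le2\bar\alpha\mu E-K'\alpha M$, and $\alpha\ge cw^{\lambda-1}$. By Theorem~\ref{morrey} and \eqref{heat}, $V_\mu\le C\mu^{-\delta/2}$. It suffices to choose $K'$ large and then $\mu$ large.

For $d=1$ take
\[
E=K'w^{\lambda-1+a/2}\int_t^{T'}e^{-(\mu+w^b)(s-t)}\,\alpha^{1/2}e^{(s-t)\alpha\Delta}M(s)\,ds .
\]
The kernel $\alpha^{1/2}G_{\alpha s}(x)=(4\pi s)^{-1/2}e^{-x^2/4\alpha s}$ is non-increasing in $\xi$; this is the monotonicity used in \cite{HR,Sh}. So $w^{-k_0}E$ is non-increasing. Next,
\[
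E_t+\alpha\Delta E=(\mu+w^b)E-K'(w^a\alpha)^{1/2}w^{\lambda-1}M .
\]
Mass conservation gives $E\le CK'w^{\lambda-1+a/2}(\mu+w^b)^{-1/2}$. This tends to $0$ uniformly in $\xi$ as $\mu\to\infty$, because $\lambda-1+a/2<b/2$. Again we choose $K'$ and then $\mu$.

(b) Let $k\ge\ell$ and suppose that $M_k(t_1)\in L^1$. For $N\ge1$ put $\varphi=w^\ell(w\wedge N)^{k-\ell}$ and $\phi=\varphi(1+E)$, with $\eps\le1$. The function $w^{-k-k_0}\phi$ is non-increasing in $\xi$. Hence, for $\eta\le\xi$,
\[
\varkappa\,[\phi(\xi+\eta)-\phi(\xi)-\phi(\eta)]\le C_k\,w(\xi)^{\lambda-1}\eta\,\varphi(\xi),
\]
and so $\langle\cC(u,u),\phi\rangle\le C_k\langle u,w^{\lambda-1}M\varphi\rangle$. We take $K=C_k$. By \eqref{F1},
\[
\beta\Bigl(\int_0^\xi\gamma\phi\,d\xi'-\phi\Bigr)\le\beta\bigl[(1+\eps)(1-c+Cw^{-b})-1\bigr]\varphi\le(C-c'w^b)\varphi
\]
for all small $\eps$, with $c'$ independent of $\eps$. Fix such an $\eps\le c'/2$. Lemma~\ref{dual} and \eqref{E} now give
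\[
\langle u,\varphi\rangle(t)+\frac{c'}2\int_{t_1}^t\langle u,w^b\varphi\rangle\,ds\le2\langle u,\varphi\rangle(t_1)+C\int_{t_1}^t\langle u,\varphi\rangle\,ds,\qquad t\le T',
\]
with $C$ independent of $N$ and $T'$. Apply Gronwall's inequality and let $N\to\infty$, $T'\to T$. We find that $M_k$ is bounded in $L^1$ on $[t_1,T)$ and that $M_{k+b}\in L^1((t_1,T)\times\R^d)$.

In particular, $M_{k+b}(t_2)\in L^1$ for times $t_2$ arbitrarily close to $t_1$. The lemma follows by induction, starting from $k=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glob}]
(a) Fix $t_1\in(0,T)$ and $k=1+b+da/2$. There is $\sigma\in(0,1]$ such that
\[
\int_{B_r(x)}M_k(t)\le Cr^{d-2+\sigma},\qquad t_1\le t<T,\quad r\le1 .
\]
For $d=1$ this is Lemma~\ref{mom}, with $\sigma=1$. For $d\ge2$ it follows from Theorem~\ref{morrey}, Lemma~\ref{mom} and $M_k\le M_1^{1-s}M_{k'}^s$, with $s$ small and $k'$ large. By \eqref{heat},
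\begin{equation}\label{Mk}
\|e^{s\bar\alpha\Delta}M_k(t)\|_{L^\infty}\le Cs^{\sigma/2-1},\qquad 0<s\le T,\quad t_1\le t<T .
\end{equation}

(b) Write Duhamel's formula for each size, drop the loss terms, and use $G_{\alpha s}\le Cw^{da/2}G_{\bar\alpha s}$. After integration in $\xi$, the fragmentation gain is at most $CM_k$ and the coagulation gain is at most $CM_0M_k$. In view of \eqref{Mk},
\[
M_0\le F+\mathcal TM_0,\qquad F=C(t-t_1)^{\sigma/2-1},\qquad
\mathcal Tf(t)=C\int_{t_1}^te^{(t-s)\bar\alpha\Delta}(M_kf)(s)\,ds .
\]
Iterating, $M_0\le\sum_{i<n}\mathcal T^iF+\mathcal T^nM_0$. By \eqref{Mk}, for $f\ge0$,
\[
\|\mathcal Tf(t)\|\le C\int_{t_1}^t(t-s)^{\sigma/2-1}\|f(s)\|\,ds
\]
holds both for the norm of $L^\infty$ and for the time-dependent norm $\int M_k|f|\,dx$.

The first norm gives $\sum_i\mathcal T^iF\le C(t-t_1)^{\sigma/2-1}$. For the second, note that
\[
\int M_kM_0\,dx\le\|M_0\|_{L^3}^{3/2}\|M_{2k}\|_{L^1}^{1/2}
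\]
is bounded on compact subintervals of $[t_1,T)$. Hence $\int M_k\mathcal T^nM_0\,dx\to0$ uniformly on such intervals, and so $\mathcal T^{n+1}M_0(t)\to0$ in $L^1$. We conclude that $M_0\le C(t-t_1)^{\sigma/2-1}$.

(c) Since $M_\ell^p\le M_0^{p-1}M_{p\ell}$, part (b) and Lemma~\ref{mom} show that $\|u(t)\|_{Y^p_\ell}$ stays bounded as $t\to T$. This contradicts Theorem~\ref{loc}.
\end{proof}

\section{Blow-up}\label{s5}

We choose the coefficients so that the integrals of $u$ over certain narrow size intervals solve a closed reaction-diffusion system. The system consists of stages. Each stage receives a pulse of mass and passes a shorter, more concentrated pulse to the next one. Later stages do not act on earlier ones.

\subsection{Reaction networks}\label{s51}
Fix an integer $j\ge d/2+4$, put $q=2^{j+1}$, and define
\[
D(\zeta)=q^{-a\lfloor\log_q\zeta\rfloor},\qquad \alpha(\xi)=D(\xi\vee1).
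\]
Then $\zeta^{-a}\le D(\zeta)\le q^a\zeta^{-a}$, and $\alpha$ is non-increasing and satisfies \eqref{Ha}. Let $R$ be a large power of $q$, let $d_*=d\wedge2$, and put
\begin{equation}\label{units}
\mathsf r=R^{-(a+b)/2},\qquad \mathsf t=R^{-b},\qquad
\mathsf m=R^{1+b-\lambda}\mathsf r^d=R^{-(\lambda-\lambda_c)}\mathsf r^{d-d_*}.
\end{equation}
In stage $n$, the units of size, length, time and number density are $R^n$, $\mathsf r^n$, $\mathsf t^n$ and $R^{(b-\lambda)n}$. The resulting units of $\alpha$, $\beta$, $\varkappa$ and mass are $R^{-an}$, $R^{bn}$, $R^{\lambda n}$ and $\mathsf m^n$. Until Section~\ref{s54} we work in the units of one stage.

Write $H_{D,\omega}=\partial_t-D\Delta+\omega$. A \emph{species} has a nominal size $\zeta\in2^{\mathbb Z}$ and a decay rate $\omega>0$. Its density $v$ is $\zeta$ times its number density, and $H_{D(\zeta),\omega}v$ equals its sources minus its sinks. We allow three kinds of links.
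\begin{itemize}
\item \emph{Decay.} Prescribed fractions of $\omega v$, with sum at most $\frac12$, are sources of species of size at most $\zeta/2$.
\item \emph{Doubling.} A sink $kv^2$ is the source of a species of size $2\zeta$.
\item \emph{Attachment.} A species $U$ of size $\zeta\ge1$ and a species $S$ of size $\zeta_S\le\frac1{16}$ have a common sink $kUS$. This is the source of a new species, again of nominal size $\zeta$. Here $S$ denotes $\zeta$ times the number density, so a decay link into $S$ is amplified by the factor $\zeta/\zeta_S$.
\end{itemize}
Our networks have no cycles and can be solved one equation, or one pair $(U,S)$, at a time. At each step the only nonlinear terms in the unknowns are sinks. So there is a unique global non-negative solution, and it is bounded on bounded time intervals.

All densities and sources are radial in $x$ and are extended by zero before the initial time. The source of the first stage is a measure carried by the initial time. We write $\|\cdot\|$ for total mass over $\R\times\R^d$. A source $f$ is an \emph{$\eps$-pulse} if $1\le\|f\|<\infty$ and at most the fraction $\eps$ of its mass lies outside $[-\eps,\eps]\times B_\eps$.

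\subsection{Sensors and gates}
A \emph{sensor} with input $f$ and parameters $\omega,m,\mu$ is the network
\begin{gather*}
H_{1,\omega}P_0=f,\qquad H_{1,\omega}P_i=\tfrac\omega2P_{i-1}\quad(0<i<j),\qquad
H_{1,\omega}Z_0=\tfrac\omega2P_{j-1}-k_0Z_0^2,\\
H_{D(2^i),\mu}Z_i=k_{i-1}Z_{i-1}^2-k_iZ_i^2\quad(0<i<m),\qquad k_i=\mu^{2i-1}/\|f\| .
\end{gather*}
Here $P_i$ has size $2^{j-i}$ and $Z_i$ has size $2^i$. The output is $g=k_{m-1}Z_{m-1}^2$. Put $\bar t(\omega)=(j-d/2)/\omega$. The output is a weak signal, but it can be made arbitrarily sharp.

\begin{lemma}\label{sensor}
For each $\omega>0$ there is $\eps_\omega>0$ with the following property. Given $r,s>0$, for every large $m$ there are $\mu\ge1$ and $c_m>0$ such that, for every $\eps$-pulse $f$ with $\eps\le\eps_\omega$:
\begin{itemize}
\item[(i)] $\|g\|\ge c_m$;
\item[(ii)] for some $t^*$ with $|t^*-\bar t(\omega)|\le1$, at most the fraction $s$ of $g$ lies outside $[t^*-r,t^*+r]\times B_r$.
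\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K(t,x)=\frac{(\omega t/2)^j}{j!}e^{-\omega t}G_t(x)$ for $t>0$, and $K=0$ otherwise. Then $K\in C_b^3\cap W^{1,1}(\R^{1+d})$. It tends to $0$ at infinity and has a unique maximum, at $(\bar t(\omega),0)$, which is non-degenerate.

The function $z=K*f/\|f\|$ satisfies $\|z-K\|_{C^2}\le C\eps$. For small $\eps$ it therefore has a unique maximum $z_*\ge c$. By radial symmetry this is attained at a point $(t^*,0)$, and $|t^*-\bar t(\omega)|\le1$. With $\mathsf d^2=|t-t^*|^2+|x|^2$ we have, uniformly in $f$,
\[
1-C\mathsf d^2\le z/z_*\le1-c(\mathsf d^2\wedge1).
\]
Thus $\|(z/z_*)^n\|\ge cn^{-(d+1)/2}$, while the integral of $(z/z_*)^n$ over $\{\mathsf d>r\}$ is at most $C(1-c(r^2\wedge1))^{n-1}$. So for large $m$ at most the fraction $s/2$ of $z^{2^m}$ lies in $\{\mathsf d>r\}$, and $\|z^{2^m}\|$ is bounded below independently of $f$.

(b) Write $Z_i=\|f\|\mu^{-2i}z_i$. Then $g=\|f\|\mu^{1-2m}z_{m-1}^2$ and
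\[
H_{1,\omega}(z_0-z)=-\mu^{-1}z_0^2,\qquad H_{D(2^i),\mu}z_i=\mu z_{i-1}^2-\mu^{-1}z_i^2 .
\]
Hence $0\le z_i\le z_*^{2^i}$, $\|z_i\|\le C_m$ and $\|z_0-z\|\le C/\mu$. For $D\le1\le\mu$, the operator $\mu H_{D,\mu}^{-1}$ is convolution with a probability density whose first moment is at most $C\mu^{-1/2}$. The functions $z^{2^i}$, $i\le m$, are bounded in $W^{1,1}$ uniformly in $f$. Therefore
\[
\|z_i-z^{2^i}\|\le\|z_{i-1}^2-z^{2^i}\|+C_m\mu^{-1/2}\le C_m\|z_{i-1}-z^{2^{i-1}}\|+C_m\mu^{-1/2}.
\]
By induction, $\|z_{m-1}^2-z^{2^m}\|\le C_m\mu^{-1/2}$. For large $\mu$, both claims follow from (a).
\end{proof}

A gate uses such a signal to draw mass from another species at a prescribed place and time. Let $\rho,\theta\in(0,1]$, $L\ge2$ and $t^*\in\R$. Define $\chi=1$ for $t<t^*-\theta$, and
\[
\chi=1\wedge L^{-1}\bigl(|x|^2/\rho^2+(t-t^*)_+/\theta\bigr)\qquad\text{for }t\ge t^*-\theta .
\]
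Then $\chi=1$ outside $Q_L=[t^*-\theta,t^*+L\theta]\times B_{\sqrt L\rho}$. In distributions, $\chi_t+D\Delta\chi\le L^{-1}(\theta^{-1}+2dD\rho^{-2})$.

Suppose that $H_{D,\omega}v=g_1-g_2$, with $v,g_1,g_2\ge0$ integrable and $\omega\ge\theta^{-1}\vee D\rho^{-2}$. Testing with $\chi$ and using $\omega\|v\|\le\|g_1\|$, we get
\begin{equation}\label{tail}
\|\chi(g_2+\omega v)\|\le\|\chi g_1\|+(2d+1)L^{-1}\|g_1\| .
\end{equation}

A \emph{gate} with signal $g$, dose $y>0$ and level $u_*>0$ is the network
\begin{gather*}
H_{D_Z,1/\theta}Z=g,\qquad H_{D_S,\omega_S}S=\frac{y}{\theta\|g\|}Z-h,\qquad H_{D_U,1}U=g_U-h,\\
h=\frac{\omega_S}{u_*}US,\qquad \omega_S=D_S/\rho^2 .
\end{gather*}
Its output is $h$. Put $Q=[t^*+\theta,t^*+2\theta]\times B_\rho$, and let $\Pi$ be the supremum of $\iint_QH_{D_U,1}^{-1}h'$ over all $h'\ge0$ with $\|h'\|=1$. Then
\begin{equation}\label{Pi}
\Pi\le\theta\quad\text{always},\qquad \Pi\le C\rho^{d_*}\log(1/\rho)\quad\text{if }D_U=1,\ \rho\le\tfrac12 .
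\end{equation}
The second bound follows from $\Pi\le\int_0^\infty e^{-s}(1\wedge C\rho^ds^{-d/2})\,ds$.

\begin{lemma}\label{gate}
Suppose that at most the fraction $1/L$ of $g$ lies outside $[t^*-\frac\theta2,t^*+\frac\theta2]\times B_\rho$. Suppose also that
\[
D_Z\le\rho^2/\theta,\qquad \omega_S\ge4/\theta,\qquad H_{D_U,1}^{-1}g_U\ge u_*\ \text{on }Q,\qquad \Pi y\le u_*|Q|/2 .
\]
Then, for some $c_0=c_0(d)\in(0,1)$,
\[
c_0y\le\|h\|\le y,\qquad \|\chi h\|\le(4d+5)y/L .
\]
\end{lemma}

\begin{proof}
(a) The source of $S$ has mass $y$, so $\|h\|\le y$. The hypothesis on $g$ gives $\|\chi g\|\le3\|g\|/L$. Applying \eqref{tail} to $Z$ and then to $S$ yields the bound on $\|\chi h\|$.

(b) Let $U^0,S^0$ be the solutions with $h$ omitted. Since $D_Z\theta\le\rho^2$, we have $\int_{B_\rho}Z(t)\,dx\ge c\|g\|$ for $t^*+\theta/2\le t\le t^*+2\theta$. In Duhamel's formula for $S^0$ keep only the time lags in $[1/\omega_S,2/\omega_S]$. This gives
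\[
S^0\ge s_*:=\frac{cy}{\omega_S|Q|}\quad\text{on }Q,\qquad c=c(d).
\]
The differences $U^1=U^0-U$ and $S^1=S^0-S$ are non-negative. They satisfy $\iint_QU^1\le\Pi y$ and $\|S^1\|=\|h\|/\omega_S$. On $Q$,
\[
US\ge(u_*-U^1)_+(s_*-S^1)_+\ge u_*s_*-s_*U^1-u_*S^1 .
\]
Integrating over $Q$, we obtain $\|h\|\ge\omega_Ss_*|Q|/2-\|h\|$. Hence $\|h\|\ge cy/4$.
\end{proof}

Suppose that $g$ is the output of a sensor, so that $Z$ has size $2^m$. Taking $m$ large gives the required concentration of $g$ and $D_Z\le\rho^2/\theta$. The link from $Z$ to $S$ is a decay link with fraction $y\zeta_S/(\zeta_U\|g\|)$, where $\zeta_U$ is the size of $U$. Since $\|g\|\ge c_m$, taking $\zeta_S$ small makes this fraction at most $\frac12$ and gives $\omega_S\ge4/\theta$. The choices of $m$, $\mu$ and $\zeta_S$ do not depend on the pulse. We make them without further comment below.

\subsection{One stage}

\begin{lemma}\label{stage}
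Let $\lambda>\lambda_c$. There are $\eps,C_*>0$, a power $R$ of $q$, and a finite network with the following properties.
\begin{itemize}
\item[(i)] An $\eps$-pulse $f$ is the source of three species, of sizes $1$, $2^j$ and $2^j$. The sizes and decay rates of all species are independent of $f$, and the rate constants are bounded independently of $f$.
\item[(ii)] The last species $W$ has size at least $2^{j+1}R$. Let $f'$ be one eighth of its decay term. For some $t'\in[2,C_*]$, the rescaled source
$\mathsf m^{-1}\mathsf t\,\mathsf r^df'(t'+\mathsf t t,\mathsf rx)$ is an $\eps$-pulse.
\end{itemize}
\end{lemma}

\begin{proof}
(a) \emph{Constants.} Put $L_1=2(4d+5)/c_0$. We feed $f$ to two sensors, with $\omega=1$ and $\omega=\omega'$, where $\bar t(\omega')=\bar t(1)+L_1+5$. Put
\[
\eps=\min\{\eps_1,\eps_{\omega'},\tfrac12\},\qquad L_2=\frac{6d+6}{c_0\eps},\qquad
\rho=\frac{\eps\mathsf r}{L_2},\qquad \theta'=\frac{\eps\mathsf t}{L_2}.
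\]
In this proof $c$ and $C$ do not depend on $R$ or $f$. The two signals are centred at times $t^*$ and $t'$ with $3\le t^*$ and $t^*+L_1+3\le t'\le C_*$.

(b) \emph{Trapping.} The pulse also feeds a species $U$ of size $1$. We attach to it a gate driven by the first sensor, with radius $\rho$, $\theta=1$ and $L=L_1$. Because $f$ is a pulse, $H_{1,1}^{-1}f\ge c$ on $Q$. By \eqref{Pi}, Lemma~\ref{gate} applies with level $c$ and dose
\[
y_1=c\,\rho^{d-d_*}/\log(1/\rho)\le1 .
\]
The output $g_0$ has $\|g_0\|\le y_1$, and it has mass at least $c_0y_1/2$ in $[t^*-1,t^*+L_1]\times B_{\sqrt{L_1}\rho}$.

(c) \emph{Slowing down.} Let $J$ be the least positive integer with $D(2^J)\le\rho^2$. Then $D(2^J)\approx\rho^2$, and $2^J\ge R^{1+b/a}\ge2^{j+1}R$ for large $R$. Introduce species $A_i$ of size $2^i$ by
\[
H_{D(2^i),1}A_i=g_i-g_{i+1},\qquad g_{i+1}=kA_i^2,\qquad 0\le i<J .
\]
Then $\|g_i\|\le y_1\le 1$ for all $i$. Put
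\[
Q^i=[t^*-1-\tfrac iJ,\ t^*+L_1+\tfrac iJ]\times B_{(\sqrt{L_1}+i/J)\rho}.
\]
Test the equation for $A_i$ with a smooth cut-off that equals $1$ on $Q^i$ and is supported in $Q^{i+1}$. By the Cauchy--Schwarz inequality,
\[
\iint_{Q^i}g_i-\iint_{Q^{i+1}}g_{i+1}\le C_R\iint_{Q^{i+1}}A_i\le C_R'\bigl(\|g_{i+1}\|/k\bigr)^{1/2}\le C'_Rk^{-1/2}.
\]
For $k$ large, depending only on $R$, we get $\iint_{Q^J}g_J\ge c_0y_1/4$. Since $D(2^J)\approx\rho^2$, it follows that
\[
H_{D(2^J),1}^{-1}g_J\ge u_*:=c\,y_1\rho^{-d}\quad\text{on }[t',t'+2]\times B_\rho .
\]

(d) \emph{Release.} Let $g_J$ feed a species $A_J$ of size $2^J$. We attach to it a gate driven by the second sensor, centred at $t'$, with radius $\rho$, $\theta=\theta'$, $L=L_2$ and level $u_*$. By the first bound in \eqref{Pi}, Lemma~\ref{gate} applies with dose $y_2=u_*|B_\rho|/2=cy_1$.

The output $h$ feeds a species $W$ of size $2^J$ through $H_{D(2^J),1/\theta'}W=h$. Put $f'=W/(8\theta')$. Lemma~\ref{gate} and \eqref{tail} give
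\[
8\|f'\|\ge c_0y_2,\qquad 8\|\chi f'\|\le(6d+6)y_2/L_2=\eps c_0y_2 .
\]
Thus at most the fraction $\eps$ of $f'$ lies outside $Q_{L_2}\subset[t'-\eps\mathsf t,t'+\eps\mathsf t]\times B_{\eps\mathsf r}$. Finally, \eqref{units} and $\lambda>\lambda_c$ show that, for large $R$,
\[
\|f'\|\ge\frac{c\,\mathsf r^{d-d_*}}{\log R}\ge R^{-(\lambda-\lambda_c)}\mathsf r^{d-d_*}=\mathsf m .\qedhere
\]
\end{proof}

\subsection{Construction of the coefficients}\label{s54}

\begin{proof}[Proof of Theorem~\ref{blow}]
(a) \emph{The network.} Take one copy of the network of Lemma~\ref{stage} for each $n\ge n_0$, in the units of stage $n$. Here $n_0$ is so large that all sizes are at least $1$ in the original units. The species $W$ of stage $n$ feeds the three input species of stage $n+1$, by decay links with fraction $\frac18$ each. At time $0$, the three input species of stage $n_0$ equal one smooth radial function of unit mass supported in $B_\eps$, and all other species vanish.

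This initial source is an $\eps$-pulse. We fix the $f$-dependent constants of each stage inductively, which is possible because the input of a stage is determined by the earlier stages. By Lemma~\ref{stage}, stage $n$ receives an $\eps$-pulse centred at a time $t_n$, where
\[
t_{n_0}=0,\qquad 2\mathsf t^n\le t_{n+1}-t_n\le C_*\mathsf t^n .
\]
So $t_n$ increases to a limit $T_*\le C_*\mathsf t^{n_0}/(1-\mathsf t)$.

(b) \emph{Size intervals.} From now on nominal sizes are measured in the original units. To each input species, and each species fed by a decay link, assign an interval $\zeta[s,s+s']$. Choose the numbers $s\in(1,1.1)$ linearly independent over $\mathbb Q$, and $0<s'<0.1$. To the product of a doubling or an attachment, assign the sum of the intervals of the two reactants.

The left endpoints are distinct, and they form a locally finite set because the sizes in stage $n$ are comparable to $R^n$. So the $s'$ can be taken small enough that all intervals are disjoint. The interval of a species of nominal size $\zeta$ lies in $[\zeta,\frac32\zeta)$. In particular $\alpha$ is constant on it and has the prescribed value.

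(c) \emph{The rates.} On the interval of a species of stage $n$ with decay rate $\omega$, put $\beta=\omega R^{bn}$. Elsewhere put $\beta=w^b$.

Consider a doubling or an attachment in stage $n$ with rate constant $k$, whose larger reactant has nominal size $\zeta$. Put $\varkappa=k\zeta R^{-n}R^{\lambda n}$ on the product of the intervals of the two reactants, in either order. Elsewhere put $\varkappa=0$. Lemma~\ref{stage}(i) gives \eqref{Hb} and \eqref{Hk}.

To define $\gamma(\cdot,\eta)$, let $2^i\le\eta<2^{i+1}$. Suppose $\eta$ lies in the interval of a species of nominal size $\zeta$. For each of its decay links, with fraction $\vartheta$ and target of size $\zeta'$, place $\vartheta\zeta/\zeta'$ fragments uniformly on the target interval. These fragments carry mass at most $\frac34\eta$. Put the remaining mass, or all of it if there are no such links, into fragments spread uniformly on $[\frac382^i,\frac122^i)$. This set meets none of the intervals from (b). All fragments have sizes in $[c\eta,\frac34\eta]$, so \eqref{Hg} holds with $\ell_0=0$.

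(d) \emph{Blow-up.} Choose $u_0\in C_c^\infty$, radial in $x$ and supported in the three input intervals of stage $n_0$, with the integrals over these intervals prescribed in (a). Its mass is at most $C\mathsf m^{n_0}$. Let $u$ be the solution of Theorem~\ref{loc}.

Integrate \eqref{eq} over each interval. Particles outside the intervals neither coagulate nor produce fragments inside them. So the integrals, normalized as in Section~\ref{s51}, solve the network equations. They are non-negative, and by induction along the network they are bounded on bounded time intervals. Hence they coincide with the network solution on $[0,T)$.

In stage $n$, the species $P_0$ of the first sensor solves $H_{1,1}P_0=f$ for a pulse $f$. So $P_0\ge c$ on $B_1$ one time unit after the centre of the pulse. If $T>T_*$, then in the original units
\[
\|u(t_n+\mathsf t^n)\|_{X^p_0}\ge c\,R^{(b-\lambda)n}\,\mathsf r^{dn/p}=c\,R^{\,n\left(b-\lambda-\frac{d(a+b)}{2p}\right)} .
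\]
By \eqref{p} the right side tends to infinity, while $t_n+\mathsf t^n<T_*$. This contradicts $u\in C([0,T_*],Y^p_\ell)$. Therefore $T\le T_*$. Both $T_*$ and the mass of $u_0$ tend to $0$ as $n_0\to\infty$.
\end{proof}

\section{Conclusion}\label{s6}

For $d\ge2$ and power rates with dominating fragmentation, the condition $\lambda+a\le1$ is necessary and sufficient for global solvability throughout the class \eqref{Ha}--\eqref{Hg}, \eqref{Hk}. The fragmentation exponent plays no role in it. For $d=1$ stronger fragmentation does enlarge the range, and the threshold is $1+(b-a)/2$.

Two cases in dimension one are not settled here: the equality $\lambda=1+(b-a)/2$, and the threshold for non-monotone diffusion. Also, the kernels of Theorem~\ref{blow} vanish for most pairs of sizes. The theorem therefore does not decide what happens for a particular kernel, such as $\xi^\lambda+\eta^\lambda$, when $\lambda>\lambda_c$.

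\end{document}
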